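\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\RS}{\mathrm{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A sharp order-theoretic characterization of the WEP]{A sharp order-theoretic characterization\\ of the weak expectation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Say that an operator system $S$ has property $\RS(q,n)$ if $M_q(S)$ satisfies Wittstock's matricial Riesz separation property for $2n\times 2n$ matrices, up to an arbitrarily small error. We prove that a family of these conditions characterizes the weak expectation property for operator systems if and only if it is infinite and has a member with $n\geq 2$. For unital C*-algebras the single condition $\RS(1,2)$ suffices. The error cannot be omitted. We also prove that the $(2,3)$ tight Riesz interpolation property, without matrix amplifications, characterizes relative weak injectivity of C*-algebras. This answers a question of Kavruk.
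\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator system} is a closed, unital, selfadjoint space of operators on a Hilbert space. The commutative examples are the spaces $A(K)$ of continuous affine functions on compact convex sets. Among these, the Riesz separation property singles out the ones for which $K$ is a Choquet simplex \cite[Corollary II.3.11]{alfsen}. Wittstock \cite{wittstock81,wittstock84} introduced a matricial form of this property. It asks that the inequality
\[
\begin{bmatrix}1_n&0\\0&-1_n\end{bmatrix}\otimes v\leq x,\qquad x\in M_{2n}(S)_{\sa},
\]
have a solution $v\in S_{\sa}$ whenever $x$ satisfies an obvious necessary condition.

Lupini \cite[Theorem 2.11]{lupini} characterized the weak expectation property of $S$ by requiring matricial Riesz separation in every amplification $M_q(S)$. This is a doubly infinite list of conditions, indexed by $q$ and $n$. One correction is needed: the right-hand side $x$ has to be replaced with $x+\eps 1$ for arbitrary $\eps>0$, since the nuclear C*-algebra $M_2(C[-1,1])$ fails the exact property (Example \ref{ex:exact}). We denote the resulting conditions by $\RS(q,n)$.

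Our main result determines exactly which of these conditions are needed (Theorems \ref{thm:main} and \ref{thm:sharp}). \emph{Given $I\subset\N\times\N$, the conditions $\RS(q,n)$ for $(q,n)\in I$ characterize the weak expectation property for operator systems if and only if $I$ is infinite and contains a pair with $n\geq2$. They characterize it for unital C*-algebras if and only if $I$ contains a pair with $n\geq 2$.} Thus one can dispense with the amplifications altogether, or keep them and fix $n=2$. For a C*-algebra one can do both, and then only a $4\times4$ inequality in one selfadjoint unknown remains.

The proof has two steps. The first shows that any infinite family of the conditions $\RS(q,n)$ forces $S^{**}$ to be a von Neumann algebra. In fact, the conditions $\RS(q,1)$ characterize the operator systems with this property. Kennedy and Shamovich \cite{ks} showed that these are the operator systems whose state spaces are noncommutative Choquet simplices, and our argument is modeled on their uniqueness criterion for maximal representing maps.

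The second step produces a weak expectation from $\RS(1,2)$ alone. It adapts an idea of Pisier, who observed that a test involving two unitaries detects injectivity of a von Neumann algebra with a cyclic vector, provided that two unitaries generate the commutant \cite[Remark 10.5]{pisier}. This step uses the recent solution of the generator problem \cite{openai}. Since that result is so far available as a preprint, we include a proof of it. Okayasu \cite{okayasu} has used Pisier's observation to solve Haagerup's problem on decomposable maps from $\ell^\infty_3$ into von Neumann algebras.

For C*-algebras, the weak expectation property has been characterized by matrix completion and Riesz decomposition properties \cite{fkp,fkpt} and by tight Riesz interpolation \cite{kavruk12}. The tests of fixed size in those papers are imposed at all matrix levels. Kavruk \cite{kavruk16} proved that the complete $(2,3)$ tight Riesz interpolation property characterizes relative weak injectivity, and left open whether ``complete'' can be removed. We show that it can (Theorem \ref{thm:tight}). For operator systems, Sinclair's survey states that the weak expectation property can be tested on one-dimensional extensions \cite[Lemma 4.25]{sinclair}. By a compactness argument, that statement is equivalent to the special case $I=\{1\}\times\N$ of our theorem. We do not use it, and we obtain an independent proof of it.

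Section \ref{sec:main} contains the definitions, the two steps just described, and the main results. Section \ref{sec:tight} treats tight Riesz interpolation and gives the proof of the generator theorem.

Throughout, $M_k=M_k(\C)$, with matrix units $e_{ij}$, and $M_k(S)=M_k\otimes S$. We write $x+\eps$ for $x+\eps1$, and ``ucp'' for ``unital completely positive''. Inclusions are unital. Cluster points of nets of maps are taken in the point-weak* topology. No separability is assumed unless stated.

\section{Riesz separation and the weak expectation property}\label{sec:main}

\subsection{The weak expectation property}

Given an inclusion of operator systems $S\subset T$, we say that $S$ is \emph{relatively weakly injective} in $T$ if some ucp map $T\to S^{**}$ restricts to the identity on $S$. An operator system $S\subset B(H)$ has the \emph{weak expectation property} if it is relatively weakly injective in $B(H)$. By Arveson's extension theorem this does not depend on the representation; see \cite[Section 6]{kptt}. Following \cite{kw}, we call $S$ a \emph{C*-system} if $S^{**}$ is unitally completely order isomorphic to a von Neumann algebra. Such an isomorphism is weak*-continuous, by uniqueness of the predual. Every unital C*-algebra is a C*-system.

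\subsection{Approximate Riesz separation}

Set $\sigma_{m,n}=1_m\oplus(-1_n)$. An element $x\in M_{2n}(S)_{\sa}$ is \emph{$\sigma_{n,n}$-positive} if $\sum_i\gamma_i^*x\gamma_i\geq0$ for every finite family of scalar $2n\times m$ matrices $\gamma_i$ with $\sum_i\gamma_i^*\sigma_{n,n}\gamma_i=0$. The operator system $S$ has the \emph{matricial Riesz separation property} if, for all $n$ and all such $x$, there is $v\in S_{\sa}$ with $\sigma_{n,n}\otimes v\leq x$. Wittstock proved that $B(H)$ has this property \cite[Theorem 2.4]{wittstock84}. Hence, for $S\subset B(H)$,
\begin{equation}\label{eq:wittstock}
x\text{ is }\sigma_{n,n}\text{-positive}\iff \sigma_{n,n}\otimes w\leq x\text{ for some }w\in B(H)_{\sa}.
\end{equation}

\begin{definition}
An operator system $S$ satisfies $\RS(q,n)$ if for every $\sigma_{n,n}$-positive $x\in M_{2n}(M_q(S))_{\sa}$ and every $\eps>0$ there is $v\in M_q(S)_{\sa}$ such that $\sigma_{n,n}\otimes v\leq x+\eps$.
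\end{definition}

The weak expectation property does not allow one to take $\eps=0$.

\begin{example}\label{ex:exact}
Let $S=M_2(C[-1,1])$. This C*-algebra is nuclear, so it has the weak expectation property. Let $r_t\in M_2$ be the projection onto the span of $(\cos t,\sin t)$, and define elements of $S$ by
\[
x_1(t)=0,\qquad x_2(t)=r_0-r_{\min(t,0)},\qquad y_1(t)=r_0,\qquad y_2(t)=r_{\max(t,0)}.
\]
Consider the inequalities $x_i(t)\leq v\leq y_j(t)$, for $i,j\in\{1,2\}$, in the unknown $v\in M_2$. For $t\geq0$ they are solved by $v=0$, and for $t\leq0$ by $v=r_0$. Hence $x=\mathrm{diag}(y_1,y_2,-x_1,-x_2)$ is $\sigma_{2,2}$-positive, because this condition can be checked pointwise.

A positive matrix dominated by two distinct rank one projections is zero. Applying this to $v$ when $t>0$, and to $r_0-v$ when $t<0$, shows that the solution is unique for $t\neq0$. So no solution is continuous in $t$, and no $v\in S_{\sa}$ satisfies $\sigma_{2,2}\otimes v\leq x$.
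\end{example}

In \cite[Lemma 2.9]{lupini} the error is removed by appealing to \cite[Remark 2.5]{lupini}, which asserts that $\sigma$-positivity passes to direct sums. That assertion already fails for the $\sigma_{1,1}$-positive scalar matrices $0$ and $\sigma_{1,1}$. None of our proofs relies on \cite{lupini}.

It is convenient to have a relative notion with an arbitrary coefficient.

\begin{definition}
Let $S\subset T$ be operator systems, $F$ a finite-dimensional C*-algebra, and $\alpha\in F_{\sa}$. We say that $S$ has \emph{$(F,\alpha)$-separation in $T$} if, whenever $x\in(F\otimes S)_{\sa}$ and $w\in T_{\sa}$ satisfy $\alpha\otimes w\leq x$, for every $\eps>0$ there is $v\in S_{\sa}$ with $\alpha\otimes v\leq x+\eps$.
\end{definition}

This property passes from $F$ to any unital C*-subalgebra containing $\alpha$. For $T=B(H)$ it does not depend on the representation of $S$, by Arveson's extension theorem. By \eqref{eq:wittstock}, $\RS(q,n)$ says that $M_q(S)$ has $(M_{2n},\sigma_{n,n})$-separation in $M_q(B(H))$.

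\begin{lemma}\label{lem:monotone}
Let $S\subset B(H)$ be an operator system.
\begin{enumerate}
\item If $S$ satisfies $\RS(q,n)$, then it satisfies $\RS(q',n')$ for $q'\leq q$ and $n'\leq n$.
\item If $S$ satisfies $\RS(1,k)$, then it has $(M_k,\alpha)$-separation in $B(H)$ for every $\alpha\in(M_k)_{\sa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $(M_l,\beta)$-separation implies $(M_k,\alpha)$-separation when $\alpha=\gamma^*\beta\gamma$ for an isometry $\gamma:\C^k\to\C^l$. Suppose that $\alpha\otimes w\leq x$, and set $x'=\gamma(x+\eps)\gamma^*+t(1-\gamma\gamma^*)$. The compression of $x'-\beta\otimes w$ by $\gamma$ is at least $\eps$, so $\beta\otimes w\leq x'$ for large $t$. If $\beta\otimes v\leq x'+\eps$, then compressing gives $\alpha\otimes v\leq x+2\eps$.

This proves monotonicity in $n$. For monotonicity in $q$, pad $x$ and $w$ with zeros and compress the solution. For (2), rescale so that $\|\alpha\|\leq1$, and take $\beta=\sigma_{k,k}$ and $\gamma$ the column with entries $((1+\alpha)/2)^{1/2}$ and $((1-\alpha)/2)^{1/2}$.
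\end{proof}

\begin{lemma}\label{lem:bidual}
Every operator system $S$ has $(F,\alpha)$-separation in $S^{**}$ for all $F$ and $\alpha$. Consequently, if $S$ is relatively weakly injective in $T$, then $M_q(S)$ has $(F,\alpha)$-separation in $M_q(T)$ for all $q$, $F$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha\otimes w\leq x$ with $w\in S^{**}_{\sa}$. Suppose that the affine space $\{x+\eps-\alpha\otimes v:v\in S_{\sa}\}$ misses the positive cone of $F\otimes S$. This cone has nonempty interior, so the Hahn--Banach theorem gives a state $f$ on $F\otimes S$ that is nonpositive on the affine space. Then $f$ vanishes on $\alpha\otimes S$, and $f(x)\leq-\eps$. But the normal extension of $f$ gives $f(x)=f(x-\alpha\otimes w)\geq0$, a contradiction.

For the second assertion, apply the amplified ucp map $M_q(T)\to M_q(S)^{**}$ to the inequality $\alpha\otimes w\leq x$.
\end{proof}

We will use separation in the following dual form; compare the Riesz--Arveson properties of \cite{kavruk16}.

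\begin{lemma}\label{lem:dual}
Suppose that $S$ has $(F_1\oplus F_2,a_1\oplus(-a_2))$-separation in $T$. For $i=1,2$, let $f_i$ be a positive functional on $F_i\otimes S$, and suppose that $f_1(a_1\otimes s)=f_2(a_2\otimes s)$ for all $s\in S$. Then the $f_i$ have positive extensions $g_i$ to $F_i\otimes T$ such that $g_1(a_1\otimes b)=g_2(a_2\otimes b)$ for all $b\in T$.
\end{lemma}

\begin{proof}
Set $F=F_1\oplus F_2$, $\alpha=a_1\oplus(-a_2)$ and $f=f_1\oplus f_2$, so that $f$ vanishes on $\alpha\otimes S$. Let $x\in(F\otimes S)_{\sa}$ and $w\in T_{\sa}$. If $x-\alpha\otimes w\geq0$, then separation gives $f(x+\eps)\geq0$ for every $\eps>0$, and so $f(x)\geq 0$. Therefore $x-\alpha\otimes w\mapsto f(x)$ is a well-defined positive functional on $(F\otimes S)_{\sa}+\alpha\otimes T_{\sa}$. This space contains the unit, so the functional has a positive extension to $F\otimes T$. Its two components are the required $g_1$ and $g_2$.
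\end{proof}

\subsection{An order-theoretic characterization of C*-systems}

A ucp map $\pi:S\to B(K)$ is \emph{maximal} if $K$ is a reducing subspace for every ucp dilation of $\pi$. We use the Dritschel--McCullough theorem that every ucp map on an operator system has a maximal dilation \cite{dm}; see also \cite{dk}.

\begin{proposition}\label{prop:system}
For an operator system $S\subset B(H)$, the following assertions are equivalent:
\begin{enumerate}
\item $S$ is a C*-system;
\item $S$ satisfies $\RS(q,1)$ for every $q\in\N$;
\item $S$ has $(M_k\oplus M_k,e_{11}\oplus(-e_{11}))$-separation in $B(H)$ for every $k\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2): This is essentially Ando's theorem \cite{ando}; see also \cite{fkp}. Since $M_q(S)$ is a C*-system, we can assume that $q=1$. Realize $S^{**}$ as a von Neumann algebra $M\subset B(K)$. Let $x\in M_2(S)_{\sa}$ be $\sigma_{1,1}$-positive, and use \eqref{eq:wittstock} to find $w\in B(K)_{\sa}$ with $\sigma_{1,1}\otimes w\leq x$. Write
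\[
x+\eps=\begin{bmatrix}a&c\\c^*&b\end{bmatrix},
\]
so that $w\leq a$ and $b+w\geq\eps$. For $u\geq w$ put $G(u)=a-c(b+u)^{-1}c^*$. The map $G$ is increasing, and $\sigma_{1,1}\otimes u\leq x+\eps$ if and only if $u\leq G(u)$. In particular $w\leq G(w)$.

By induction, the sequence $u_0=a$, $u_{j+1}=G(u_j)$ lies in $M$, decreases, and is bounded below by $w$. Its strong limit $u\in M$ satisfies $u=G(u)$. Hence $\sigma_{1,1}\otimes u\leq x+\eps$, and Lemma \ref{lem:bidual} gives $v\in S_{\sa}$ with $\sigma_{1,1}\otimes v\leq x+2\eps$.

(2)$\Rightarrow$(3): Let $x,y\in M_k(S)_{\sa}$ and $w\in B(H)_{\sa}$ satisfy $e_{11}\otimes w\leq x$ and $-e_{11}\otimes w\leq y$. Put $q=2k-1$, and index the rows of $M_q$ by $\{0\}\sqcup J\sqcup J'$, where $|J|=|J'|=k-1$. Index the rows of $M_2\otimes M_q$ by pairs $(\pm,i)$, according to the sign of $\sigma_{1,1}$. Define $X\in M_2(M_q(S))_{\sa}$ by placing
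\[
x\ \text{ on }\ \{(+,0)\}\cup(\{-\}\times J),\qquad y\ \text{ on }\ \{(-,0)\}\cup(\{+\}\times J'),
\]
and zeros elsewhere. In both cases $(\pm,0)$ is the first index. Then $\sigma_{1,1}\otimes(w\oplus0\oplus0)\leq X$. By $\RS(q,1)$ there is $V\in M_q(S)_{\sa}$ with $\sigma_{1,1}\otimes V\leq X+\eps$.

Let $v,V_J,V_{J'}$ be the diagonal blocks of $V$. Compressing the last inequality to $\{+\}\times J$, to $\{-\}\times J'$, and to the two displayed index sets gives
\[
V_J\leq\eps,\qquad -V_{J'}\leq\eps,\qquad v\oplus(-V_J)\leq x+\eps,\qquad(-v)\oplus V_{J'}\leq y+\eps.
\]
Hence $e_{11}\otimes v\leq x+2\eps$ and $-e_{11}\otimes v\leq y+2\eps$.

(3)$\Rightarrow$(1): Let $\pi:S\to B(K)$ be a maximal dilation of the direct sum of all ucp maps from $S$ to matrix algebras. The normal extension of that direct sum to $S^{**}$ is a complete order embedding, so the same holds for $\pi$. Thus we can identify $S$ with $\pi(S)$, and $S^{**}$ with the weak*-closure of $S$ in $B(K)$. It suffices to show that this closure contains the C*-algebra $A$ generated by $S$.

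Put $L=K\otimes\ell^2$. We claim that a ucp map $\Psi:B(K)\to B(L)$ with $\Psi(s)=s\otimes1$ for $s\in S$ satisfies $\Psi(a)=a\otimes1$ for $a\in A$. Each diagonal entry $\Psi_{jj}:B(K)\to B(K)$ fixes $S$. By maximality, $K$ reduces the image of $S$ under a Stinespring dilation of $\Psi_{jj}$. So $\Psi_{jj}$ is multiplicative on $A$, and therefore fixes $A$. The Schwarz inequality now gives
\[
\sum_l\Psi_{lj}(a)^*\Psi_{lj}(a)\leq\Psi_{jj}(a^*a)=\Psi_{jj}(a)^*\Psi_{jj}(a)\qquad(a\in A).
\]
Hence the off-diagonal entries vanish on $A$, which proves the claim.

Let $f$ be a nonzero selfadjoint normal functional on $B(K)$ that vanishes on $S$. We must show that it vanishes on $A$. Since $f(1)=0$, after rescaling we can write
\[
f(b)=\langle(b\otimes1)\xi_1,\xi_1\rangle-\langle(b\otimes1)\xi_2,\xi_2\rangle
\]
with unit vectors $\xi_1,\xi_2\in L$. Let $E\subset L$ be a subspace of finite dimension $k$ containing both vectors, with projection $P_E$. Choose isometries $V_i:\C^k\to L$ with range $E$ that send the first basis vector to $\xi_i$. The ucp maps $\phi_i(s)=V_i^*(s\otimes1)V_i$ from $S$ to $M_k$ have the same $(1,1)$ entry.

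Completely positive maps $\phi$ into $M_k$ correspond to positive functionals through $[s_{jl}]\mapsto\sum_{j,l}\phi(s_{jl})_{jl}$. So Lemma \ref{lem:dual} provides ucp extensions $\tilde\phi_i:B(K)\to M_k$ with the same $(1,1)$ entry. The maps $\Psi_{i,E}=V_i\tilde\phi_i(\cdot)V_i^*$ satisfy
\[
\Psi_{i,E}(s)=P_E(s\otimes1)P_E,\qquad\langle\Psi_{1,E}(b)\xi_1,\xi_1\rangle=\langle\Psi_{2,E}(b)\xi_2,\xi_2\rangle
\]
for $s\in S$ and $b\in B(K)$. Let $(\Psi_1,\Psi_2)$ be a cluster point as $E$ increases. By the claim, $\Psi_i(a)=a\otimes1$ for $a\in A$. The second identity then gives $f(a)=0$.
\end{proof}

\subsection{Weak expectations from generators of the commutant}

The following theorem is due to OpenAI \cite{openai}. A proof is given in Subsection \ref{sub:generator}.

\begin{theorem}\label{thm:generator}
Every von Neumann algebra with separable predual is generated by two selfadjoint elements.
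\end{theorem}

We deduce a variant by standard matrix manipulations.

\begin{lemma}\label{lem:generate}
Let $N$ be a von Neumann algebra with a faithful normal state and no type $\mathrm I$ summand. Let $F$ be $M_2$ or $\C^3$, and let $Y\subset N$ be finite. Then there are unital $*$-homomorphisms $\rho_1:F\to N$ and $\rho_2:\C^2\to N$ whose ranges together generate a von Neumann algebra containing $Y$.
\end{lemma}

\begin{proof}
Let $d=2$ if $F=M_2$, and $d=3$ if $F=\C^3$. Since $N$ has no type I summand, we can write $N=M_d(N_0)$ \cite[Lemma 6.5.6]{kr}. Let $\rho_1$ be the inclusion of $F$ into the scalar matrices, with $\C^3$ embedded diagonally.

The entries of the elements of $Y$ generate a unital von Neumann subalgebra $N_1\subset N_0$. It is finitely generated and has a faithful normal state, so its predual is separable. By Theorem \ref{thm:generator}, $N_1=W^*(a,b)$ with $a,b$ selfadjoint, and we can arrange that $\frac14\leq a,b\leq\frac12$. It suffices to find a projection $p$ that generates $M_d(N_1)$ together with $F$. We take $p=[h_ih_j^*]$, where $\sum_ih_i^*h_i=1$.

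If $d=2$, let $h_1=a$ and $h_2=e^{ib}(1-a^2)^{1/2}$. The entries $a^2$ and $e^{ib}(1-a^2)^{1/2}a$ of $p$ generate $N_1$, as required.

If $d=3$, let $h_1=a$, $h_2=b$ and $h_3=(1-a^2-b^2)^{1/2}$. These elements are positive and invertible. The algebra generated by $p$ and $\C^3$ contains $e_{ii}\otimes h_i^2$, and hence $e_{ii}\otimes h_i^{\pm1}$. So it contains $(e_{ii}\otimes h_i^{-1})p(e_{jj}\otimes h_j^{-1})=e_{ij}\otimes1$, and it equals $M_3(N_1)$.
\end{proof}

\begin{proposition}\label{prop:expectation}
Let $S$ be a C*-system that is an operator subsystem of a unital C*-algebra $B$. Let $F_1$ be $M_2$ or $\C^3$, and let $F_2=\C^2$. If $S$ has $(F_1\oplus F_2,1\oplus(-1))$-separation in $B$, then $S$ is relatively weakly injective in $B$.
\end{proposition}

\begin{proof}
Regard $M=S^{**}$ as a von Neumann algebra. Its product need not be related to that of $B$. Let $Mz$ be the type I summand of $M$. It is injective, so $s\mapsto sz$ extends to a ucp map $B\to Mz$. It remains to extend $s\mapsto s(1-z)$.

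The supports of the normal states that vanish on $z$ form an upward directed family with supremum $1-z$. Fix such a state $\varphi$, with support $e$. We will construct a completely positive map $B\to eMe$ that sends each $s\in S$ to $ese$. A cluster point of these maps, as $e$ increases, is the required extension.

Let $(\pi,L,\xi)$ be the GNS triple of $\varphi$, and set $N=\pi(M)'$. Then $N$ has no type I summand, and $\xi$ is separating for $N$. Fix a finite set $Y\subset N$. Choose $\rho_i:F_i\to N$ as in Lemma \ref{lem:generate}, and let $N_Y\supset Y$ be the von Neumann algebra generated by their ranges.

The positive functionals
\[
f_i(c\otimes s)=\langle\rho_i(c)\pi(s)\xi,\xi\rangle
\]
on $F_i\otimes S$ agree on $1\otimes S$. By Lemma \ref{lem:dual} they have positive extensions $g_i$ to $F_i\otimes B$ that restrict to the same state $\omega$ on $B=1\otimes B$. Let $(\pi_\omega,K,\eta)$ be the GNS triple of $\omega$. For $0\leq c\leq 1$, the functional $g_i(c\otimes\cdot\,)$ is positive and dominated by $\omega$. The Radon--Nikodym theorem therefore gives unital positive maps $\theta_i:F_i\to\pi_\omega(B)'$ with
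\[
g_i(c\otimes b)=\langle\theta_i(c)\pi_\omega(b)\eta,\eta\rangle .
\]

Let $\kappa:M\to\pi_\omega(B)''$ be the normal ucp extension of $\pi_\omega|_S$. By normality, $\langle\kappa(m)\eta,\eta\rangle=\varphi(m)$ for $m\in M$. So the Radon--Nikodym theorem also gives a unital map $\Lambda:\pi_\omega(B)'\to N$, determined by
\begin{equation}\label{eq:lambda}
\langle\Lambda(y)\pi(m)\xi,\xi\rangle=\langle y\kappa(m)\eta,\eta\rangle\qquad(m\in M).
\end{equation}
This map is completely positive, because
\[
\sum_{j,l}\langle\Lambda(y_j^*y_l)\pi(m_l)\xi,\pi(m_j)\xi\rangle=\sum_{j,l}\langle\kappa(m_j^*m_l)y_l\eta,y_j\eta\rangle\geq0 .
\]
Since $g_i$ extends $f_i$, we have $\langle\Lambda(\theta_i(c))\pi(m)\xi,\xi\rangle=\langle\rho_i(c)\pi(m)\xi,\xi\rangle$ for $m\in S$, and then for all $m\in M$ by normality. Thus $\Lambda\circ\theta_i=\rho_i$.

If $u\in F_i$ is unitary, then $\theta_i(u)$ is a contraction that $\Lambda$ sends to a unitary. So $\theta_i(u)$ lies in the multiplicative domain of $\Lambda$. Consequently $\Lambda$ is a $*$-homomorphism on the C*-algebra $D$ generated by $\theta_1(F_1)$ and $\theta_2(F_2)$, and $\Lambda(D)''=N_Y$.

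Taking $m=1$ in \eqref{eq:lambda}, we obtain $\|\Lambda(y)\xi\|=\|y\eta\|$ for $y\in D$. Let $p_Y$ be the projection onto $\overline{N_Y\xi}$. There is then a partial isometry $U:L\to K$ with initial projection $p_Y$ such that $U\Lambda(y)\xi=y\eta$ for $y\in D$. It satisfies $U\Lambda(y)=yU$ for $y\in D$. Hence
\[
\Phi_Y(b)=U^*\pi_\omega(b)U
\]
defines a completely positive contraction from $B$ to $N_Y'$. For $s\in S$ and $y,y'\in D$, formula \eqref{eq:lambda} gives
\[
\langle\Phi_Y(s)\Lambda(y)\xi,\Lambda(y')\xi\rangle=\langle y'^*y\kappa(s)\eta,\eta\rangle=\langle\pi(s)\Lambda(y)\xi,\Lambda(y')\xi\rangle .
\]
That is, $\Phi_Y(s)=p_Y\pi(s)p_Y$.

As $Y$ increases, $p_Y$ converges strongly to the projection onto $\overline{N\xi}$, which is $\pi(e)$. A cluster point $\Phi$ of the net $(\Phi_Y)$ therefore takes values in $N'=\pi(M)$ and satisfies $\Phi(s)=\pi(ese)$ for $s\in S$. Since $\Phi(1)=\pi(e)$, its range lies in $\pi(eMe)$. Finally, $\pi$ is faithful on $eMe$, so $(\pi|_{eMe})^{-1}\circ\Phi$ is the desired map.
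\end{proof}

\subsection{The proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $S$ be an operator system, and let $I\subset\N\times\N$ be an infinite set that contains a pair $(q,n)$ with $n\geq2$. The following assertions are equivalent:
\begin{enumerate}
\item $S$ has the weak expectation property;
\item $S$ satisfies $\RS(q,n)$ for all $q,n\in\N$;
\item $S$ satisfies $\RS(q,n)$ for all $(q,n)\in I$;
\item $S$ is a C*-system and satisfies $\RS(1,2)$.
\end{enumerate}
In particular, a unital C*-algebra has the weak expectation property if and only if it satisfies $\RS(1,2)$.
\end{theorem}

\begin{proof}
Fix a representation $S\subset B(H)$.

(1)$\Rightarrow$(2) follows from \eqref{eq:wittstock} and Lemma \ref{lem:bidual}, and (2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(4): By Lemma \ref{lem:monotone}(1), $S$ satisfies $\RS(1,2)$. Since $I$ is infinite, the same lemma shows that $S$ satisfies either $\RS(q,1)$ for all $q$, or $\RS(1,n)$ for all $n$. The first alternative is condition (2) of Proposition \ref{prop:system}. By Lemma \ref{lem:monotone}(2), the second implies condition (3) of that proposition. In both cases $S$ is a C*-system.

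(4)$\Rightarrow$(1): The subalgebra $M_2\oplus\C^2$ of $M_4$ contains $\sigma_{2,2}$. So $S$ has $(M_2\oplus\C^2,1\oplus(-1))$-separation in $B(H)$, and Proposition \ref{prop:expectation} applies.
\end{proof}

Taking $I=\{1\}\times\N$, we recover \cite[Lemma 4.25]{sinclair}. Indeed, if $S$ is relatively weakly injective in $S+\C b$ for every $b\in B(H)_{\sa}$, then Lemma \ref{lem:bidual} gives $\RS(1,n)$ for all $n$.

Neither hypothesis on $I$ can be weakened.

\begin{theorem}\label{thm:sharp}
Let $I\subset\N\times\N$.
\begin{enumerate}
\item If $I\subset\N\times\{1\}$, then some unital C*-algebra without the weak expectation property satisfies $\RS(q,n)$ for all $(q,n)\in I$.
\item If $I$ is finite, then some finite-dimensional operator system without the weak expectation property satisfies $\RS(q,n)$ for all $(q,n)\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:system}, any noninjective von Neumann algebra will do.

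(2) Choose $k\geq2$ with $k\geq2qn$ for all $(q,n)\in I$, and put $d=k+1$. By a theorem of Choi \cite{choi}, the unital map
\[
\psi:M_d\to M_d,\qquad\psi(a)=\frac{k\operatorname{Tr}(a)1-a}{kd-1},
\]
is $k$-positive but not completely positive. Define $\iota(a)=a\oplus\psi(a)$, and let $S=\iota(M_d)\subset M_d\oplus M_d$. Then $\iota:M_d\to S$ is a unital $k$-positive bijection with completely positive inverse.

Let $(q,n)\in I$, and let $x\in M_{2n}(M_q(S))_{\sa}$ be $\sigma_{n,n}$-positive. Then so is its entrywise image $\iota^{-1}(x)$. By \eqref{eq:wittstock} there is $v\in M_q(M_d)_{\sa}$ with $\sigma_{n,n}\otimes v\leq\iota^{-1}(x)$. Since $\iota$ is $2qn$-positive, $\sigma_{n,n}\otimes\iota(v)\leq x$. So $S$ satisfies $\RS(q,n)$.

Suppose that $S$ has the weak expectation property. By Theorem \ref{thm:main}, $S=S^{**}$ is then unitally completely order isomorphic to a C*-algebra. The Schwarz inequality for the $2$-positive maps $\iota$ and $\iota^{-1}$ gives $\iota(a^*a)=\iota(a)^*\iota(a)$ in that algebra. Hence $\iota$ is a $*$-isomorphism. It follows that $\iota$, and with it $\psi$, is completely positive. This is a contradiction.
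\end{proof}

\section{Tight Riesz interpolation and generators}\label{sec:tight}

\subsection{Tight Riesz interpolation without amplifications}

Write $a\ll b$ if $b-a\geq\delta1$ for some $\delta>0$. Let $A\subset B$ be a unital inclusion of C*-algebras. Following Kavruk \cite{kavruk12,kavruk16}, $A$ has the \emph{$(m,n)$ tight Riesz interpolation property} in $B$ if the following holds. Whenever $x_1,\ldots,x_m,y_1,\ldots,y_n\in A_{\sa}$ and $b\in B_{\sa}$ satisfy $x_i\ll b\ll y_j$ for all $i,j$, there is $a\in A_{\sa}$ with $x_i\ll a\ll y_j$ for all $i,j$. The property is \emph{complete} if it holds for $M_q(A)\subset M_q(B)$ for every $q$.

\begin{theorem}\label{thm:tight}
For a unital inclusion of C*-algebras $A\subset B$, the following assertions are equivalent:
\begin{enumerate}
\item $A$ is relatively weakly injective in $B$;
\item $A$ has the complete $(m,n)$ tight Riesz interpolation property in $B$ for all $m,n$;
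\item $A$ has the $(2,3)$ tight Riesz interpolation property in $B$.
\end{enumerate}
In particular, $A\subset B(H)$ has the weak expectation property if and only if it has the $(2,3)$ tight Riesz interpolation property in $B(H)$.
\end{theorem}

\begin{proof}
Consider $x=(y_1,\ldots,y_n,-x_1,\ldots,-x_m)\in\C^{n+m}\otimes A$. Perturbing $x$ by small multiples of the unit shows that $(m,n)$ tight Riesz interpolation is the same as $(\C^{n+m},\sigma_{n,m})$-separation. So (1)$\Rightarrow$(2) follows from Lemma \ref{lem:bidual}, and (2)$\Rightarrow$(3) is trivial. The implication (3)$\Rightarrow$(1) is Proposition \ref{prop:expectation} with $F_1=\C^3$.
\end{proof}

The equivalence of (1) and (2) is due to Kavruk \cite{kavruk16}. He also proved that the $(2,2)$ property holds for every inclusion, so (3) cannot be weakened to it.

\subsection{The proof of the generator theorem}\label{sub:generator}

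Theorem \ref{thm:generator}, and the approach to it through relative generation, belong to \cite{openai}. We claim no originality for the proof below. It uses the following published results.
\begin{itemize}
\item A von Neumann algebra with separable predual is singly generated if almost all the factors in its central decomposition are \cite{willig}. Type I factors and properly infinite factors with separable predual are singly generated \cite{pearcy,wogen}, and so is the hyperfinite $\mathrm{II}_1$ factor \cite{ss}.
\item A $\mathrm{II}_1$ factor $M$ with separable predual contains a hyperfinite $\mathrm{II}_1$ subfactor $P$ with $P'\cap M=\C$ \cite{popa81}. Let $\mathcal U$ be a free ultrafilter on $\N$. For every von Neumann subalgebra $Q$ of the tracial ultrapower $M^{\mathcal U}$ with separable predual, $P^{\mathcal U}$ contains a Haar unitary that is free from $Q$ \cite{popa95}; see also \cite[Theorem 0.1]{popa14}.
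\item Free selfadjoint elements $a_k$ of trace zero satisfy $\|\sum_ka_k\|\leq\max_k\|a_k\|+2(\sum_k\|a_k\|_2^2)^{1/2}$ \cite{voiculescu}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:generator}]
It suffices to consider a $\mathrm{II}_1$ factor $(M,\tau)$ with separable predual. Take $P$ as above. For a unitary $u\in M$, let $E_u$ be the trace-preserving conditional expectation onto $W^*(P,u)$.

For $z\in M$, the distance from $z$ to $W^*(P,u)$ in the $2$-norm is an infimum of $\|\cdot\|_2$-continuous functions of $u$. Thus $u\mapsto\|E_u(z)\|_2$ is lower semicontinuous. These functions depend in a $1$-Lipschitz way on $z$, and $M$ is $\|\cdot\|_2$-separable. By the Baire category theorem, there is a unitary $u$ at which all of them are continuous. We claim that $M=W^*(P,u)$.

If not, choose $z\neq0$ with $\|z\|\leq1$ and $E_u(z)=0$. In particular $\tau(z)=0$. Put $t=\|z\|_2^2/32$ and fix $n\in\N$. Choose Haar unitaries $w_1,\ldots,w_{n+1}\in P^{\mathcal U}$ such that $M,w_1,\ldots,w_{n+1}$ are free, and set
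\[
g_j=w_1uw_2u\cdots w_ju\quad(1\leq j\leq n),\qquad g=g_nw_{n+1}.
\]
Then $g_1,\ldots,g_n,g$ are again Haar unitaries, and $M,g_1,\ldots,g_n,g$ are free. Let $D=W^*(M,g)$. The conjugates $\gamma D\gamma^{-1}$, for $\gamma$ in the free group generated by $g_1,\ldots,g_n$, form a free family. Define
\[
y=t(zg^*-gz^*),\qquad h=\frac1n\sum_{k=1}^ng_k^*yg_k,\qquad Y_j=\frac1n\sum_{k\neq j}g_jg_k^*yg_kg_j^* .
\]
These elements are skew-adjoint and have trace zero. Moreover $y\in D$, $\|y\|\leq2t$, and $g_jhg_j^*=y/n+Y_j$. The group elements $g_jg_k^{-1}$ with $j\neq k$ are distinct and nontrivial, so $D,Y_1,\ldots,Y_n$ are free. Freeness also gives
\[
\|h\|,\ \|Y_j\|\leq3\|y\|/\sqrt n,\qquad\|Y_j\|_2^2\leq\|y\|^2/n .
\]

Put $u'=ue^h$, so that $\|u'-u\|\leq6t/\sqrt n$, and consider the unitary
\[
W=w_1u'w_2u'\cdots w_nu'w_{n+1}=e^{y/n+Y_1}\cdots e^{y/n+Y_n}g .
\]
Skew-adjoint elements $a,b$ satisfy $\|e^{a+b}-e^ae^b\|\leq\|a\|\|b\|$. So $W$ is within $3\|y\|^2$ of $W_0=e^{y/n}e^{Y_1}\cdots e^{y/n}e^{Y_n}g$. Each $e^{Y_j}$ occurs once in $W_0$ and is free from the algebra generated by $D$ and the other $Y_k$. Therefore
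\[
\tau(z^*W_0)=\tau(z^*e^yg)\prod_{j=1}^n\tau(e^{Y_j}).
\]
Since $|\tau(e^{Y_j})-1|\leq\|Y_j\|_2^2/2$, the product is within $\|y\|^2/2$ of $1$. Also $\|e^y-1-y\|\leq\|y\|^2/2$. Freeness of $g$ and $M$ gives $\tau(z^*g)=\tau(z^*gz^*g)=0$, and so $\tau(z^*(1+y)g)=t\|z\|_2^2$. Altogether,
\[
\bigl|\tau(z^*W)-t\|z\|_2^2\bigr|\leq4\|y\|^2\leq16t^2=\tfrac12t\|z\|_2^2 .
\]

Now represent $u'$ by a sequence of unitaries in $M$, and each $w_j$ by a sequence of unitaries in $P$. Evaluating the word $W$ at a suitable coordinate, we obtain a unitary $u''\in M$ and a unitary $W''\in W^*(P,u'')$ such that
\[
\|u''-u\|_2\leq7t/\sqrt n,\qquad\|E_{u''}(z)\|_2\geq|\tau(z^*W'')|\geq\tfrac14t\|z\|_2^2 .
\]
Since $n$ is arbitrary and $E_u(z)=0$, this contradicts continuity at $u$. The claim follows.

Thus every $\mathrm{II}_1$ factor with separable predual is generated by three selfadjoint elements: two for $P$ and one for $u$. Write $M=M_2(M_0)$, and choose selfadjoint generators $h_1,h_2,h_3$ of the factor $M_0$ with spectra in $[1,2]$. Consider
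\[
\begin{bmatrix}h_1&0\\0&-h_2\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}0&h_3\\h_3&0\end{bmatrix}.
\]
The spectral projections of the first matrix give $e_{11}$ and $e_{22}$. The polar decomposition of the $(1,2)$ corner of the second then gives $e_{12}$. Hence these two selfadjoint matrices generate $M$.
\end{proof}

\end{document}
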